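\documentclass[a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A valency bound for half-antipodal distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A distance-regular graph of diameter $d$ is half-antipodal when its
distance-$d$ graph has only one distinct negative eigenvalue.
For even $d$, Brouwer and Fiol attached to such a graph a number $z$
with $0<z\le1$, equal to $1$ in the antipodal and bipartite cases.
There is a natural analogue for odd $d$. We show that in all other
cases, if $d\ge3$, the valency is at most $(2/z)^{\alpha(d)}$.
In particular, $z=1$ forces the graph to be antipodal or bipartite,
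up to finitely many exceptions in each diameter.
We also show that there are no exceptions for odd $d$ and for $d=6$.
\end{abstract}

Throughout, $\Gamma$ is a distance-regular graph with $n$ vertices,
valency $k$, diameter $d\ge3$ and eigenvalues $\theta_0>\cdots>\theta_d$,
with multiplicities $m_j$. We put $e=\lfloor d/2\rfloor$, $\lambda=a_1$,
$\mu=c_2$, and otherwise use the notation of \cite{BCN}.
The eigenvalues $P_{jd}$ of the distance-$d$ matrix $A_d$ alternate in
sign, and $\Gamma$ is called {\em half-antipodal} when those with $j$ odd
have a common value $-\tau$. We call $\theta_0,\theta_2,\ldots,\theta_{2e}$
the {\em even eigenvalues}.

\medskip
Let $p_i$ be the polynomial of degree $i$ with $p_i(A)=A_i$, and let
$u_i=p_i/k_i$. Brouwer and Fiol \cite{BF} proved that $\Gamma$ is
half-antipodal precisely when its even eigenvalues are those of the
{\em half array}
$$\{b_0,\ldots,b_{e-1};\,c_1,\ldots,c_{e-1},\bar c\},$$
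where $\bar c=c_e$ for odd $d$, and $\bar c=c_e+zb_e$ for some $z$ with
$0<z\le1$ for even $d$. Equivalently, at each even eigenvalue,
\begin{equation}\label{bf}
u_e=u_{e+1}\quad(d\mbox{ odd}),\qquad
z(u_{e-1}-u_e)=u_{e+1}-u_e\quad(d\mbox{ even}).
\end{equation}
For even $d$ they showed that $z=1$ if $\Gamma$ is antipodal or bipartite,
and obtained the converse for $d\le4$. Fiol \cite{F} went on to
characterize half-antipodal graphs among regular graphs.

For odd $d$ we define $z=c_e/b_{e+1}$, so that again $0<z\le1$.
Proposition~\ref{ball} shows that this is the right analogue.
Our main result (Theorem~\ref{main}) replaces $z\le1$ by
$z\le2k^{-1/\alpha(d)}$ for all graphs that are neither antipodal nor
bipartite. The case $z=1$ is determined completely for odd $d$
(Theorem~\ref{odd}) and for $d=6$ (Proposition~\ref{six}).

\medskip
We use the following standard facts (\cite{BCN}, \S4.1).
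The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and $c_i\le b_j$
for $i+j\le d$. Hence $k_0\le\cdots\le k_e$. Next,
$m_j=n/\sum_ik_iu_i(\theta_j)^2$, and the sequence $u_i(\theta_1)$ is
strictly decreasing. Running the three-term recurrence backwards shows that
$u_{d-i}=f_iu_d$ on the spectrum, where $f_i$ is a polynomial of degree $i$.
Finally, $\theta_1,\ldots,\theta_d$ are the eigenvalues of the symmetric
tridiagonal matrix $T$ with diagonal entries $k-b_i-c_{i+1}$ $(0\le i<d)$
and off-diagonal entries $\sqrt{b_ic_i}$ $(1\le i<d)$.
The analogous statement holds for the half array.

Put
$$\tau_j=\prod_{i=1}^j\frac{b_{d-i}}{c_i},\qquad
\sigma_j=\sum_{i<j}(a_{d-i}-a_i),\qquad
\epsilon_i=b_i-c_{d-i},\qquad N_l=p^d_{dl}.$$
Then $1=\tau_0\le\tau_1\le\cdots$ and $\epsilon_i\ge0$, and
(cf.~\cite{BCN}, 4.1.7)
\begin{equation}\label{int}
p^{d-j}_{dj}=\tau_j,\qquad p^{d-j+1}_{dj}=\tau_{j-1}\sigma_j/c_j .
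\end{equation}
For vertices $x,v$ at distance $i$, let $C(x,v)$, $A(x,v)$, $B(x,v)$ be
the sets of neighbours of $v$ at distance $i-1$, $i$, $i+1$ from $x$.

\subsection*{Counting in balls}
In this section $\Gamma$ is half-antipodal. Put $\beta_l=1$ for $l<e$, and
$$\beta_e=c_e/\bar c,\qquad \rho=k_d/\tau,\qquad
\Pi=\prod_{i<e}b_i/c_{d-i}.$$

\begin{Proposition}\label{ball}
(i) $\sum_{l\le e}\beta_l\,p^i_{dl}=\tau$ for all $i>e$, and
$n=(1+\rho)\sum_{l\le e}\beta_lk_l$.

(ii) $\tau_{e-1}=z\tau$ and $\sigma_e=(z^{-1}-1)\bar c$.

(iii) $\rho=\Pi\,b_e/c_{e+1}$ for odd $d$, and $\rho=\Pi\,zb_e/c_e$ for
even $d$.

(iv) $\sum_{i<e}\epsilon_i\le e\bar c/z$. For even $d$ also
$\sum_{i<e-1}\epsilon_i\le eb_{e+1}/z$.
\end{Proposition}
\Proof
Let $H=\sum_{l\le e}\beta_lp_l$. Since
$(k-\theta)(p_0+\cdots+p_i)=k_ib_i(u_i-u_{i+1})$, it follows from
\eqref{bf} that $H$ vanishes at $\theta_2,\ldots,\theta_{2e}$.
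So $(A_d+\tau I)H(A)$ is a multiple of $J$, and its diagonal shows that
$$(A_d+\tau I)H(A)=\tau J.$$
The coefficients of the $A_i$ with $i>e$ and the row sums give (i).

For odd $d$, the case $i=e+1$ gives $\tau=\tau_e$. For even $d$, the
coefficient of $A_e$ gives $\beta_e(\tau_e+\tau)=\tau$. Either way
$\tau=\tau_{e-1}/z$. By \eqref{int}, the case $i=d-e+1$ reads
$\tau=\tau_{e-1}(1+\sigma_e/\bar c)$. This proves (ii), and (iii) follows
from $k_d=b_0\cdots b_{d-1}/c_1\cdots c_d$.

For (iv), note that
$$\sum_{i<j}\epsilon_i=\sigma_j+\sum_{0<i<j}(b_{d-i}-c_i)
\le\sigma_j+(j-1)b_{d-j}.$$
Both $\sigma_e$ and $b_{d-e}$ are at most $\bar c/z$. For even $d$,
part (i) with $i=e+2$ gives $\tau_{e-2}\sigma_{e-1}/c_{e-1}\le\tau$,
that is, $\sigma_{e-1}\le b_{e+1}/z$.
\qed

For odd $d$, part (i) says that every ball of radius $e$ that misses a
vertex $x$ contains exactly $\tau$ vertices at distance $d$ from $x$.

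\medskip
Define an inner product for functions on the set of even eigenvalues by
\begin{equation}\label{ip}
\langle f,g\rangle=\frac{\tr f(A)g(A)(A_d+\tau I)}{n\tau}
=\sum_{j\ {\rm even}}\frac{m_j(\tau+P_{jd})}{n\tau}\,f(\theta_j)g(\theta_j).
\end{equation}

\begin{Proposition}\label{expand}
(i) For $i>e$ we have $\tau u_i=\sum_{l\le e}\beta_l\,p^i_{dl}\,u_l$ at
each even eigenvalue.

(ii) $\tau\le\rho\sum_{l\le e}\beta_lN_l^2/k_l$.

(iii) If $\Gamma$ is not antipodal, then $N_l>0$ for some $l$ with
$1\le l\le e$, and each such $l$ satisfies $k/2\le\beta_lk_l\le\rho\tau^2$.
\end{Proposition}
\Proof
We have $\langle p_i,p_l\rangle=k_i(\delta_{il}+p^i_{dl}/\tau)$. Hence
$p_0,\ldots,p_e$ form an orthogonal basis, with
$\langle p_l,p_l\rangle=k_l/\beta_l$. Expanding $p_i$ gives (i).
Computing $\langle p_d,p_d\rangle$ from this expansion gives
$\tau+N_d=\rho\sum_{l\le e}\beta_lN_l^2/k_l$, whence (ii).

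If $N_1=\cdots=N_e=0$, then $\tau=1$ by Proposition~\ref{ball}(i). Then
$\Gamma_d$ has least eigenvalue $-1$, so is a union of cliques, and
$\Gamma$ is antipodal. If $N_l>0$, then $k_l\le k_lp^l_{dd}=k_dN_l$, while
$\beta_lN_l\le\tau$. This is the upper bound in (iii). The lower bound is
clear unless $l=e$ and $d$ is even. In that case
$\beta_ek_e=k_{e-1}b_{e-1}/\bar c$ and $\bar c\le2b_{e-1}$.
\qed

\subsection*{The case \boldmath$z=1$}
For odd $d$ the condition $z=1$ is the single equality $b_{d-e}=c_e$.
Araya and Hiraki \cite{AH} studied arbitrary distance-regular graphs with
$b_{d-i}=c_i$ for a whole range of $i$. The disjointness count in the
middle of the next proof is of the type used by Koolen \cite{K}.

\begin{Theorem}\label{odd}
Let $\Gamma$ be half-antipodal of odd diameter. Then $z=1$ if and only if
$\Gamma$ is antipodal.
\end{Theorem}
\Proof
The graph is antipodal precisely when $\tau=1$, and then $z=1$ by
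Proposition~\ref{ball}(ii). Conversely, let $z=1$, so that
$\tau_{e-1}=\tau_e=\tau$. Let $i$ be minimal with $\tau_i=\tau$, and suppose
that $i\ge1$. Then $i\le e-1$ and $b_{d-i}>c_i$.

For $d(x,v)>e$, let $K(x,v)$ be the set of the $\tau$ vertices in
$\Gamma_d(x)$ at distance at most $e$ from $v$. If $d(x,v)=d-j$ with
$j\in\{i,i+1\}$, then $K(x,v)\subseteq\Gamma_j(v)$ by \eqref{int}.
Comparing sizes, we get
\begin{equation}\label{same}
K(x,v)=K(x,v')\quad\mbox{whenever $d(x,v)=d-i$ and $v'\sim v$.}
\end{equation}

Let $x,x',\ldots,v,t$ be a geodesic of length $d-i+1$, and put
$$K=K(x,t)=K(x,v),\qquad K'=K(x',t)=K(x',v).$$
Then $K\subseteq\Gamma_i(v)$ and $K'\subseteq\Gamma_i(t)$.
Each $y\in K$ has $d(x',y)=d-1$. Its $b_{d-1}$ neighbours in $\Gamma_d(x')$
are within distance $i+1$ of $v$, and so lie in $K'$. A vertex $y'\in K'$
is not in $K$, so that $d(x,y')=d-1$, and $y'$ has at most $b_{d-1}$
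neighbours in $K$. As $|K|=|K'|$, the edges between $K$ and $K'$ form a
regular bipartite graph of valency $b_{d-1}$.

Suppose that $y\in K$ has $d(y,t)=i+1$, and let $y\sim y'\in K'$.
The set $C(y,t)$ contains $C(y',t)$, and by \eqref{same} it also contains
$C(x',t)$. These two sets are disjoint since $d(x',y')=d$. So
$c_{i+1}\ge c_i+c_{d-i}$, which is absurd. Hence $K$ has $\tau_{i-1}$
vertices in $\Gamma_{i-1}(t)$, and the other $\tau-\tau_{i-1}>0$ lie in
$\Gamma_i(t)$. This holds for every pair $(x,t)$ at distance $d-i+1$.

Let $y\in K\cap\Gamma_i(t)$. A vertex of $B(y,t)$ has distance $i+1$ to $y$,
so by the above its distance to $x$ is neither $d-i$ nor $d-i+1$. Therefore
$B(y,t)\subseteq B(x,t)\subseteq B(x',t)$, and equality holds since
$b_i\ge b_{d-i}$.

Now let $t'\in B(x',t)$, so that $K'=K(x',t')$. We just saw that all
vertices of $K\cap\Gamma_i(t)$ have distance $i+1$ to $t'$. Their neighbours
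in $K'$ therefore lie in $K'\cap\Gamma_i(t')$, a set of the same size.
By regularity, every neighbour $y'\in K'$ of a vertex of
$K\cap\Gamma_{i-1}(t)$ has distance $i-1$ to $t'$. Fix such a $y'$ and let
$t'$ vary. We find $B(x',t)\subseteq C(y',t)$, so that $b_{d-i}\le c_i$,
a contradiction. Hence $i=0$ and $\tau=1$.
\qed

The first even diameter not covered in \cite{BF} can also be settled.

\begin{Proposition}\label{six}
Let $\Gamma$ be half-antipodal with $d=6$ and $z=1$. Then $\Gamma$ is
antipodal or bipartite.
\end{Proposition}
\Proof
We have $\sigma_3=0$, so that $p^4_{63}=0$: there are no $3$-$4$-$6$
triangles. Let $x_0,\ldots,x_6$ be a geodesic. A common neighbour of $x_3$
and $x_4$ lies in $C(x_0,x_4)$ or in $C(x_6,x_3)$. Hence
$\lambda\le c_3+c_4-2\le2c_4-2$.

The functions $u_3,\ldots,u_6$ form a basis for the functions on the even
eigenvalues, since $u_{6-i}=f_iu_6$. Write $[f]$ for the coefficient of
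$u_3$ in $f$. By \eqref{bf}, $u_2=u_4$. Equating the recurrences for
$\theta u_2$ and $\theta u_4$ gives $[u_1]=-(b_2-c_4)/c_2$.
From $k_lu_lu_h=\sum_ip^h_{li}u_i$ we now find $[u_6u_4]=0$,
$[u_1u_4]=c_4/k$, $[u_2u_4]=p^4_{23}/k_2$, and
$$Y:=c_2k_2[u_3u_4]=c_2k_2[u_2u_3]
=(b_3+c_3)(c_4-1)+a_3(a_3-\lambda-1).$$
Multiply the case $i=6$ of Proposition~\ref{expand}(i) by $u_4$ to get
\begin{equation}\label{zero}
N_1\frac{c_4}{k}+N_2\frac{p^4_{23}}{k_2}+\beta_3N_3\frac{Y}{c_2k_2}=0 .
\end{equation}
If $c_4=1$, then $\lambda=0$ and $Y\ge0$. If $c_4>1$, then $Y>0$. This is
clear for $a_3>\lambda$. For $a_3\le\lambda$ we have $b_3+c_3>b_1\ge c_4$,
so that $Y\ge c_4^2-1-(c_4-\frac12)^2>0$. Thus all terms in \eqref{zero}
vanish, and $N_1=0$.

Assume that $\Gamma$ is not antipodal. If $N_2=0$, then $N_3>0$, so that
$c_4=1$. Then $\sigma_2=a_2-a_4=b_4-b_2\le0$, and $p^5_{62}=0$ by
\eqref{int}. But a geodesic of length $3$ joining two vertices of
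$\Gamma_6(x_0)$ shows that $p^5_{62}>0$. So $N_2>0$ and $p^4_{23}=0$,
that is, $a_3+a_4=\lambda$.

Now $A(x_0,x_3)=A(x_6,x_3)$ is completely joined to $B(x_0,x_3)$ and to
$B(x_6,x_3)$, and these sets contain all other neighbours of $x_3$.
As in \cite{BF}, we use that local graphs are coconnected
(\cite{BCN}, 1.1.7), and conclude that $a_3=0$.
A common neighbour of $x_3$ and $x_4$ would then have distance $4$ to $x_0$,
hence distance $3$ to $x_1$, contrary to $a_3=0$. So $\lambda=a_4=0$.
If $a_2>0$, there is a path $x_2,v,v',x_4$. Since $a_3=a_4=0$, we get
$d(x_0,v')=3$ and $d(x_0,v)=2$, and symmetrically $d(x_6,v')=2$, which is
impossible. So $a_2=0$, and $\sigma_3=0$ gives $a_5=a_6=0$.
\qed

\subsection*{Graphs with few triangles}
The next proposition holds without half-antipodality. It should be compared
with the theorem of Qiao and Koolen \cite{QK}, which bounds the valency of a
nonbipartite graph in terms of $d$ and $k/|\theta_d|$.

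\begin{Proposition}\label{small}
If $\Gamma$ is not bipartite, then every eigenvalue $\theta\ne k$ satisfies
$$|\theta/k|^d\le(2d+1)^2\sqrt{2(d+2)(\lambda+1)/k}.$$
\end{Proposition}
\Proof
Write $u_i=u_i(\theta)$, so that $u_1=\theta/k$. Represent the vertices by
unit vectors $\hat x$ with inner products $u_{d(x,y)}$. Some $u_i$ is
negative, and the triangle inequality along a geodesic gives
$1-u_1\ge1/d^2$. Going round an odd cycle of length at most $2d+1$ writes
$2\hat x$ as an alternating sum of vectors $\hat y+\hat y'$ with $y\sim y'$.
This gives $1+u_1\ge2/(2d+1)^2$. So $1-|u_1|\ge2/(2d+1)^2$.

Let $\eta=2(\lambda+1)/k$. At every eigenvalue we have
$ku_1^2=1+\lambda u_1+b_1u_2$, and hence $|u_1^2-u_2|\le\eta$.
For $0\le r\le d+1$ the Schur power $\sum_iu_i^rA_i$ is positive
semidefinite. So there are $\omega_j\ge0$ with sum $1$ such that
$u_i^r=\sum_j\omega_ju_i(\theta_j)$ for all $i$. Then
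$$\sum_j\omega_j(\theta_j/k-u_1^r)^2\le u_2^r+\eta-u_1^{2r}\le(d+2)\eta.$$
Thus each of the $d+2$ numbers $u_1^r$ is within $\sqrt{(d+2)\eta}$ of one of
the $d+1$ numbers $\theta_j/k$. Two of them are this close to the same one,
and they differ by at least $|u_1|^d(1-|u_1|)$.
\qed

\subsection*{The valency bound}

\begin{Theorem}\label{main}
For each $d\ge3$ there is a constant $\alpha=\alpha(d)$ such that every
half-antipodal distance-regular graph of diameter $d$ that is neither
antipodal nor bipartite satisfies
$$k\le(2/z)^{\alpha}.$$
\end{Theorem}

The proof occupies this section and the next two. Suppose the statement fails
for some $d$. Then there is a sequence of such graphs, of diameter $d$, along
which $\log k/\log(2/z)\to\infty$. For nonnegative quantities attached to
these graphs, write $U\lesssim V$ if $U\le(2/z)^rV$ eventually holds for
{\em some} constant $r$. Write $U\ll V$ if $(2/z)^rU\le V$ eventually holds for
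{\em every} constant $r$. Thus $1\ll k$, while $1/z$ and all constants
depending on $d$ are $\lesssim1$. Passing to a subsequence, we may assume that
each of $\lambda+1$, $b_i$, $c_i$ is either $\ll k$ or $\gtrsim k$. All
assertions below refer to sufficiently late terms of the sequence.

\medskip
Godsil's bound $k\le(m_1-1)(m_1+2)/2$ (\cite{BCN}, 5.3.2) gives $m_1\gg1$,
and so
\begin{equation}\label{mult}
k_iu_i(\theta_1)^2\ll n\qquad(0\le i\le d).
\end{equation}
Koolen and Bang \cite{KB} use Godsil's bound in this way for large $\mu$, and
clique geometry for small $\mu$. We follow them in both respects.
For results related to the first step, see also \cite{PKM}.

\medskip\noindent
{\bf Step 1.} {\em There is no $t\le e$ with $c_t\gtrsim k$ and
$b_{t+1}\gtrsim k$.}

\smallskip
Take such a $t$ minimal. Then $t\ge2$ and $c_{t-1}\ll k$. Let
$u_i=u_i(\theta_1)$, $\Delta_i=u_i-u_{i+1}>0$ and $\gamma=k-\theta_1$.
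The recurrence reads $b_i\Delta_i-c_i\Delta_{i-1}=\gamma u_i$, so that
$$(b_i+c_{i+1}-\gamma)\Delta_i=c_i\Delta_{i-1}+b_{i+1}\Delta_{i+1}.$$
Put $\xi=b_{t-1}-\gamma$. The cases $i=t-1$ and $i=t+1$ give
$(c_t+\xi)\Delta_{t-1}\ge b_t\Delta_t>0$ and
$2k\Delta_{t+1}\ge c_{t+1}\Delta_t$. Since $c_{t+1}\le b_{t-1}$, the case
$i=t$ now gives
$$b_t+\xi\ge\frac{b_tc_t}{c_t+\xi}+\frac{b_{t+1}c_{t+1}}{2k}.$$
It follows that $\xi>0$ and $\xi(1+b_t/c_t)\ge b_{t+1}c_{t+1}/2k$. So
$\xi\gtrsim k$. For $i\le t-2$ we have
$b_iu_{i+1}=(b_i-\gamma)u_i-c_i\Delta_{i-1}\ge\xi u_i-2c_i$, and by induction
$u_{t-1}\gtrsim1$. But $c_t\gtrsim k$ implies $n\lesssim k_{t-1}$, contrary
to \eqref{mult}.

\medskip\noindent
{\bf Step 2.} {\em If $\lambda+1\ll k$, then $\tau\lesssim1$ and $d$ is odd.}

\smallskip
By Proposition~\ref{small}, all entries of $T$ have absolute value $\ll k$.
Hence $c_e\le\sqrt{b_ec_e}\ll k$, and $a_i\le k-b_i\ll k$ for $i<e$. The trace
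of the half array gives
$\bar c=\sum_{i<e}a_i-(\theta_2+\theta_4+\cdots+\theta_{2e})\ll k$.
So $c_{d-i}\ge k/2$ for $i<e$ by Proposition~\ref{ball}(iv), and $\Pi\le2^e$.

Let $0\le j\le e-2$ and $d(x,v)=d-j$. Count the pairs $(v',y)$ with
$v'\in C(x,v)$ and $y\in\Gamma_d(x)\cap\Gamma_{j+1}(v')$. Distinguishing
$d(v,y)=j,j+1,j+2$, we get
$$c_{d-j}\tau_{j+1}\le b_j\tau_j+a_{j+1}p^{d-j}_{d,j+1}+c_{j+2}p^{d-j}_{d,j+2}
\le k\tau_j+(a_{j+1}+\bar c)\tau ,$$
by Proposition~\ref{ball}(i) and $c_{j+2}\le\beta_{j+2}\bar c$. Thus
$\tau_{j+1}\le2\tau_j+\delta\tau$ with $\delta\ll1$, and
$z\tau=\tau_{e-1}\le2^e(1+\delta\tau)$. So $\tau\lesssim1$.
If $d$ were even, then $\rho=\Pi zb_e/c_e\le2^e\bar c\ll k$, contradicting
Proposition~\ref{expand}(iii).

\medskip\noindent
{\bf Step 3.} {\em Let $\lambda+1\gtrsim k$. If $d$ is odd, then
$\tau\lesssim1$. If $d$ is even, then $b_e\lesssim c_e$ and
$c_{e+1}\gtrsim k$.}

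\smallskip
For $d=3$ we have $\tau=1/z$, so let $d\ge4$. If $\mu\gtrsim k$, then $d=4$ by
Step~1 (as $b_3\ge\mu$ for $d\ge5$), and the claim is clear.

Let $\mu\ll k$. By a theorem of Metsch (see \cite{KB}, Prop.~5.1), if
$$\lambda+1>(2s-1)(\mu-1)\quad\mbox{and}\quad
k<(s+1)(\lambda+1)-\tfrac12s(s+1)(\mu-1)$$
for an integer $s\ge1$, then the edges of $\Gamma$ can be partitioned into
cliques with at most $s$ cliques on each vertex. In particular
$\theta_d\ge-s$. This applies with $s=\lceil k/(\lambda+1)\rceil\lesssim1$.
So $m=\lceil-\theta_d\rceil\lesssim1$, and $\lambda>m^2\mu$. By \cite{KB},
Thm.~5.3, this inequality implies that $\theta_d=-m$ and that $\Gamma$ is
geometric: its edges are partitioned into Delsarte cliques, of size
$\ell=1+k/m$. By \cite{KB}, Lemma~4.1,
$$b_i=(m-t_i)(\ell-\psi_i),\qquad c_{i+1}=t_{i+1}\psi_i\qquad(0\le i<d).$$
Here $t_0=0$, the other $t_i$ are positive integers, and a vertex at distance
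$i$ from a Delsarte clique has $\psi_i$ nearest vertices in it. The
characteristic vector of such a clique is orthogonal to the
$\theta_d$-eigenspace, so that
$\psi_iu_i(\theta_d)+(\ell-\psi_i)u_{i+1}(\theta_d)=0$.

For odd $d$ it follows that
$$\tau=k_d|u_d(\theta_d)|=\prod_{i<d}\frac{m-t_i}{t_{i+1}}\le m^d\lesssim1.$$
For even $d$, equation \eqref{bf} at $\theta_d$ gives
$z=\psi_{e-1}/(\ell-\psi_e)$. Hence $zb_e/c_e=(m-t_e)/t_e<m$, and
$k/m<\ell=\psi_e+\psi_{e-1}/z\le2c_{e+1}/z$.

\subsection*{The case of even \boldmath$d$}
Steps 2 and 3 give $b_e\lesssim c_e$ and $c_{e+1}\gtrsim k$. So $\Pi\lesssim1$,
and Proposition~\ref{ball} yields $\rho\lesssim1$ and $n\lesssim k_e$.
By Step~1 we have $b_{e+1}\ll k$, so that $\epsilon_i\ll k$ for $i\le e-2$ by
Proposition~\ref{ball}(iv). For $1\le l\le e-1$ this gives
$$\frac{N_l}{k_l}\le1-\frac{p^d_{d-l,l}}{k_l}
=1-\prod_{i<l}\frac{c_{d-i}}{b_i}\le\sum_{i<l}\frac{\epsilon_i}{c_{e+1}}\ll1 .$$
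Since $u_d(\theta_1)=-1/\rho$, we also get $N_e\le k_d\ll k_e$ from
\eqref{mult}. Now $\sum_{l\le e}\beta_lN_l=\tau$, so
Proposition~\ref{expand}(ii) gives $\tau\le\rho(1+\delta\tau)$ with
$\delta\ll1$. Hence $\tau\le2\rho$, and $k\le2\rho\tau^2\lesssim1$ by
Proposition~\ref{expand}(iii). This contradiction proves the theorem for
even $d$.

\subsection*{The case of odd \boldmath$d$}
Steps 2 and 3 give $\tau\lesssim1$. We first find the shape of the half array,
and then use the integrality of the multiplicities.

\medskip
Proposition~\ref{ball}(iv) gives $b_i\le(1+e/z)c_{d-i}$ for $i<e$. So
$\Pi\lesssim1$ and $\rho\lesssim k/c_e$. Let $N_l>0$, where $1\le l\le e$.
By Proposition~\ref{expand}(iii), $k\le k_l\lesssim k/c_e$, so that
$c_e\lesssim1$. If $l\ge2$, then $k_l\ge kb_1/\mu\gg k$, since $b_1\ge k/3$
in diameter at least $3$ (cf.~\cite{BCN}, 1.5.5). Hence $l=1$, and
$a:=a_d=N_1=\tau-1$ is a positive integer.

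Put $\kappa=k/a$. The positive integer $p^1_{dd}=k_d/\kappa$ is $\lesssim1$.
Put $w=\tau^2/p^1_{dd}$. Proposition~\ref{expand}(i) gives
$\tau u_d=1+\theta/\kappa$ at the even eigenvalues, so that
\begin{equation}\label{lin}
\rho=\tau\kappa/w,\qquad
\tau+P_{jd}=\tau(\theta_j+\kappa+w)/w\quad(j\mbox{ even}).
\end{equation}

For $i<e$, the function $\tau u_{d-i}$ agrees at the $e+1$ even eigenvalues
with $(1+\theta/\kappa)f_i$, a polynomial of degree $i+1\le e$. By part (i) of
Propositions~\ref{ball} and~\ref{expand}, we therefore have $\tau_i<\tau$ and
an identity of polynomials
$$(1+\theta/\kappa)f_i=\tau_iu_i+(\tau-\tau_i)u_{i+1}.$$
So $u_{i+1}(-\kappa)/u_i(-\kappa)=-\tau_i/(\tau-\tau_i)$. Substitute this in
the recurrence $c_i(u_{i-1}-u_i)+b_i(u_{i+1}-u_i)=(\theta-k)u_i$ at
$\theta=-\kappa$, and use $k+\kappa=\tau\kappa$. The result is
\begin{equation}\label{shape}
b_i=(\tau-\tau_i)(\kappa-s_i)\quad(0\le i<e),\qquad
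\mbox{where $s_0=0$, $s_{i+1}=c_{i+1}/\tau_i$.}
\end{equation}
In particular $b_i\gg1$ for $i<e$, while $\epsilon_i\le ec_e/z\lesssim1$. So
$\Pi-1\ll1$, and $\Pi<\tau/(\tau-1)\le2$. Since
$\rho\le\Pi b_{e-1}/c_e\le\Pi(\tau-\tau_{e-1})\kappa/c_e$, we obtain
\begin{equation}\label{w}
w\ge\frac{\tau c_e}{\Pi(\tau-\tau_{e-1})}>c_e .
\end{equation}

Now replace $\kappa$ by an indeterminate $X$ in $k=a\kappa$ and in
\eqref{shape}, keeping $w$, $\tau$, the $\tau_i$ and the $c_i$ fixed. Define
$$B(X)=\prod_{i<e}b_i(X),\qquad
S(X)=\sum_{i=0}^eb_0(X)\cdots b_{i-1}(X)\,c_{i+1}\cdots c_e .$$
Let $D(X)$ be the determinant of a tridiagonal matrix, indexed by
$0,\ldots,e-1$, whose diagonal entries are $aX-b_i(X)-c_{i+1}+X+w$ and whose
entries $(i-1,i)$ and $(i,i-1)$ have product $b_i(X)c_i$. All three
polynomials have degree $e$, and
$$S(\kappa)=c_1\cdots c_e(k_0+\cdots+k_e),\qquad
D(\kappa)=\prod_{j=1}^e(\theta_{2j}+\kappa+w).$$

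\medskip\noindent
{\bf Step 4.} {\em $D$ divides $SB$ in $\mathbb{Q}[X]$.}

\smallskip
Consider the algebraic integer $R=\sum_{j\ {\rm even}}m_jP_{je}$, and put
$y=\kappa+w$. By \eqref{ip} and \eqref{lin},
$R=nw\,\langle p_e,(\theta+y)^{-1}\rangle$. Let
$\chi=\prod_{j\ {\rm even}}(\theta-\theta_j)$. At the even eigenvalues,
$(\theta+y)^{-1}$ agrees with
$(1-\chi(\theta)/\chi(-y))/(\theta+y)$, a polynomial of degree $e$ with leading
coefficient $-1/\chi(-y)=(-1)^e/((k+y)D(\kappa))$. Further,
$\langle p_e,\theta^e\rangle=c_1\cdots c_ek_e=B(\kappa)$, and
$nw=(k+y)(k_0+\cdots+k_e)$ by \eqref{lin} and Proposition~\ref{ball}(i). Hence
\begin{equation}\label{R}
R=(-1)^e\frac{S(\kappa)B(\kappa)}{c_1\cdots c_e\,D(\kappa)} .
\end{equation}
So $R$ is rational, and $S(\kappa)B(\kappa)/D(\kappa)$ is an integer.

Write $SB=QD+Q'$ with $\deg Q'<e$. The coefficients of $S$, $B$, $D$, and
therefore those of $Q$, $Q'$, are fractions with numerator and denominator of
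absolute value $\lesssim1$. So $MQ(\kappa)$ is an integer for some positive
integer $M\lesssim1$. Then $MQ'(\kappa)/D(\kappa)$ is an integer of absolute
value $\ll1$, so that $Q'(\kappa)=0$. If $Q'$ were nonzero, its zeros would
have absolute value $\lesssim1$. As $\kappa\gg1$, we conclude that $Q'=0$.

\medskip\noindent
{\bf Step 5.} {\em $D$ is a constant multiple of $S$.}

\smallskip
The zeros $s_i$ of $B$ are nonnegative, so it suffices to show that $D(X)>0$
for real $X\ge0$. Put $F_i=\tau_i(X-s_{i+1})$ and
$G_i=(\tau-\tau_i)s_i\ge0$. The matrix defining $D$ has diagonal entries
$F_i+G_i+w$ and off-diagonal products $F_{i-1}G_i$. The ratios of its
consecutive leading minors therefore satisfy
$$r_0=F_0+w,\qquad r_i=F_i+w+G_i(1-F_{i-1}/r_{i-1}).$$
By \eqref{w}, $F_i+w\ge w-c_{i+1}>0$. By induction
$r_i\ge F_i+w>\max(F_i,0)$, as required.

\medskip
Make $D$ and $S$ monic, and compare the coefficients of $X^{e-1}$. This gives
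$$\sum_{i<e}\frac{w}{\tau_i}-\sum_{i=1}^es_i
=\frac{c_e}{\tau-\tau_{e-1}}-\sum_{i=1}^{e-1}s_i .$$
Using \eqref{w} we find
$$\frac{ew}{\tau_{e-1}}\le\sum_{i<e}\frac{w}{\tau_i}
=\frac{\tau c_e}{\tau_{e-1}(\tau-\tau_{e-1})}\le\frac{\Pi w}{\tau_{e-1}} .$$
Since $\Pi<2$, this forces $e=1$, so that $d=3$ and $w=\tau/a$.

\medskip
The remaining case goes as for Moore graphs. By \eqref{lin} we have $\rho=k$,
so that $n=(k+1)^2$ and $b_1=\mu(k-a)$ by Proposition~\ref{ball}. Hence
$\mu=1$, and the intersection array is $\{k,k-a,a+1;\,1,1,k-a\}$. Here
$\theta_2=-1$, and $\theta_1+1$, $\theta_3+1$ are the numbers
$(a\pm\sqrt\Delta)/2$, where $\Delta=a^2+4(k+1)$. From \eqref{R} we get
$k-m_2=-ak$, so that $m_1+m_3=k(k+1-a)$. Now $\tr(A+I)=n$ gives
$$(m_1-m_3)\sqrt\Delta=k\big((2-a)(k+1)+a^2\big).$$
Modulo $\Delta$, sixteen times the right-hand side equals $-a^2(a+2)(a^2+4)$.
So $\Delta$ divides the square of this nonzero number, and $k\lesssim1$.
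This contradiction completes the proof of Theorem~\ref{main}.
\qed

\subsection*{Consequences and examples}

\begin{Corollary}
Fix $d\ge3$ and $z_0>0$. All but finitely many half-antipodal
distance-regular graphs of diameter $d$ with $z\ge z_0$ are antipodal or
bipartite. The same holds for those whose distance-$d$ graph has least
eigenvalue at least $-1/z_0$.
\end{Corollary}
\Proof
Theorem~\ref{main} bounds $k$, and hence $n$. Also
$z=\tau_{e-1}/\tau\ge1/\tau$.
\qed

Some primitive half-antipodal graphs (for even $d$, see \cite{BF}):

\medskip\noindent
\begin{tabular}{llll}
name & $d$ & $k$ & $z$\\
\hline
Sylvester graph & 3 & 5 & $1/2$\\
gen.\ hexagon of order $(s,s)$ & 3 & $s^2+s$ & $1/s^2$\\
Coxeter graph & 4 & 3 & $1/2$\\
gen.\ octagon of order $(s,s^2)$ & 4 & $s^3+s$ & $1/s$\\
gen.\ 12-gon of order $(s,1)$ & 6 & $2s$ & $1/s$
\end{tabular}

\medskip\noindent
So for $d=3,4,6$ a power of $1/z$ is the correct form of the bound, and
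$\alpha(4)\ge3$. The theorem fails for $d=2$, where the complements of the
triangular graphs have $z=1/2$. The generalized 12-gons of order $(1,q)$ show
that bipartite graphs must be excluded.

\medskip
Our proof gives no explicit value for $\alpha(d)$, and we do not know whether
it can be taken independent of $d$. For even $d\ge8$ it leaves room for
finitely many primitive graphs of diameter $d$ with $z=1$. We expect that there
are none, and indeed that $z\le1/2$ for all primitive half-antipodal graphs
with $d\ge3$, but we have not proved this.

\end{document}
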